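# No-regret Learning with Uncoordinated Step Sizes in General Price Competitions under Consumer Reference Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a market settles down if its firms learn prices independently by online mirror descent (OMD) and its consumers compare current prices with remembered ones. Existing answers concern linear or logit demand. We show that strict strategic complementarity suffices. The number of firms is arbitrary, demand has no prescribed form, there may be many equilibria, and each firm chooses its own small nonincreasing step sizes. If one firm draws its opening price at random, the expected distance travelled by prices in $T$ periods is $O(\log T)$ for all such schedules. If each schedule is harmonic or decays more slowly than $1/t$, the distance is almost surely finite and the market converges to a stable Nash equilibrium. Under constant step sizes, every firm has bounded dynamic regret and an approximate equilibrium is reached in polynomial time. Irregular schedules of order $1/t$ can sustain price cycles forever, so the logarithmic bound and the threshold $1/t$ are sharp.

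## 1. Introduction

Consumers remember what they have paid, so a price posted today affects demand tomorrow, for the firm and for its rivals. A firm rarely knows how this memory works, or which pricing algorithms its rivals run. It can only adjust its own price in response to its own feedback. Golrezaei, Jaillet and Liang (2020) asked whether such adjustments bring the market to rest. For two firms with linear demand, they proved that OMD converges to a *stable Nash equilibrium* (SNE) under common or suitably tuned step sizes. They identified unequal learning speeds as the main obstacle to a general analysis. Guo, Ying, Lavaei and Shen (2023, 2025) later treated logit demand.

These proofs use the demand formula to show that a distance to equilibrium decreases. A general market can have several separated equilibria, and firms that do not communicate may learn on entirely different time scales. *We study whether uncoordinated learning stabilizes a market about which we know only that prices are strategic complements.* Our contributions are as follows.

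- We bound an exponential moment of the length of the price path, for all small nonincreasing step sizes (Theorem 5.1). The constants are polynomial in the size of the market and do not depend on the ratios between the firms' step sizes.
- We prove convergence to a single SNE from almost every opening price, for a class of schedules that includes every combination of power laws $t^{-\alpha_i}$ with $\alpha_i\in[0,1]$ (Theorem 5.2). Equilibria need not be unique, isolated or nondegenerate. Theorem 5.3 describes which equilibria are selected and how fast.
- We show that constant step sizes give bounded regret against the best response in every period, and a polynomial bound on the number of periods spent out of approximate equilibrium (Corollary 5.5).
- We show that convergence can fail for irregular schedules of order $1/t$, for schedules that are allowed to increase, and for exceptional opening prices (Theorem 5.4).

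When payoffs do not depend on reference prices, these are results on smooth, strictly supermodular games with interval action sets. To our knowledge, they are new in that case too. Appendix A reviews the literature and credits the ideas we borrow from monotone dynamical systems.

## 2. Preliminaries

**Demand and Reference Prices.** In period $t=1,2,\dots$, each of $n\ge2$ firms posts a price $p_{i,t}\in\mathcal P=[\underline p,\bar p]$. Let $\Delta=\bar p-\underline p$. Consumers hold reference prices $r_t\in\mathcal P^n$, which evolve as
$$r_{t+1}=ar_t+(1-a)p_t,\qquad a\in(0,1).\tag{1}$$
Firm $i$ has an objective $\pi_i(p,r)$, such as its revenue or log-revenue. A single market-wide reference price is the special case in which $\pi_i$ depends on $r$ through a weighted average $\theta^\top r$. Write $g_i=\partial\pi_i/\partial p_i$, and define the $n\times n$ matrices $J=\partial g/\partial p$ and $B=\partial g/\partial r$. We make three assumptions throughout.

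**Assumption 1 (Regularity).** The map $g$ is $C^2$ on $\mathcal P^{2n}$, and $\pi_i$ is concave in $p_i$.

**Assumption 2 (Strategic complements).** For some $\mu>0$ and all $i\ne j$, we have $J_{ij}\ge2\mu$ and $J_{ij}+B_{ij}\ge2\mu$ on $\mathcal P^{2n}$.

**Assumption 3 (Non-binding price limits).** We have $g_i\ge0$ when $p_i=\underline p$, and $g_i\le0$ when $p_i=\bar p$.

Assumption 2 says that a rival's price increase raises a firm's marginal payoff, both at once and after consumers have adapted to it. The entries of $B$ may have either sign, and no diagonal dominance is required. Concavity is used only to turn first-order conditions into best responses and regret bounds.

**Market Stability.** A pair $(p^*,r^*)$ is an SNE if $r^*=p^*$ and each $p_i^*$ maximizes $\pi_i(\cdot,p^*_{-i},r^*)$ over $\mathcal P$.

**Firms' Information.** After posting its price, firm $i$ observes only $g_{i,t}=g_i(p_t,r_t)$.

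**Notation.** Vector inequalities, $|x|$, and the positive and negative parts $x^\pm$ are entrywise. We write $\|\cdot\|$ for the $\ell^1$ norm and its operator norm, and $\mathbf 1$ for the all-ones vector.

## 3. Existence and Multiplicity of SNE

By Assumptions 1 and 3, $(p,p)$ is an SNE exactly when $g(p,p)=0$. Such a point exists by Assumption 3 and the Poincaré–Miranda theorem.

**Example 1 (Linear and logit demand).** For revenue under the demand $\alpha_i-\beta_ip_i+\delta_ip_{-i}+\gamma_i\theta^\top r$ of Golrezaei et al. (2020), we have $J_{ij}=\delta_i>0$ and $B_{ij}=\gamma_i\theta_j>0$ for $i\neq j$. For log-revenue under logit shares $d_i$ with utilities $\alpha_i-\beta_ip_i+\gamma_i(r_i-p_i)$, as in Guo et al. (2023),
$$J_{ij}=(\beta_i+\gamma_i)(\beta_j+\gamma_j)d_id_j,\qquad J_{ij}+B_{ij}=(\beta_i+\gamma_i)\beta_jd_id_j .$$
Both models satisfy Assumption 2, although $B_{ij}<0$ in the second.

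**Example 2 (Several equilibria).** Let $n\in\{3,6\}$, $\mathcal P=[2,4]$ and $x_i=p_i-3$, with indices modulo $n$. Let $\bar r$ be the mean of $r$. Let $f$ be smooth, odd and nondecreasing, with $f(x)=3x$ near $0$ and $f(x)=1/2$ for $x\ge1/4$. Under the positive demand
$$d_i=3-\tfrac12p_i+f(x_{i-1})+0.01\Big(\sum_{j\ne i}x_j+\bar r-3\Big),$$
marginal revenue is
$$g_i=-x_i+f(x_{i-1})+0.01\Big(\sum_{j\ne i}x_j+\bar r-3\Big).\tag{2}$$
Assumptions 1–3 hold. The points $x=0$ and $x=\pm\mathbf 1/(2-0.02n)$ are all SNE.

## 4. No-regret Pricing Policies with Uncoordinated Step Sizes

Firm $i$ chooses a $C^3$ regularizer $R_i$ with $R_i''>0$ on $\mathcal P$, and deterministic step sizes $\epsilon_{i,t}>0$. It runs OMD:
$$R_i'(p_{i,t+1})=\Pi_{R_i'(\mathcal P)}\big(R_i'(p_{i,t})+\epsilon_{i,t}\,g_{i,t}\big),\tag{3}$$
where $\Pi$ denotes projection onto an interval. The choice $R_i(p)=p^2/2$ gives gradient ascent. Define
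$$u_t=p_{t+1}-p_t,\quad h_t=p_t-r_t,\quad \ell_t=\sum_{s<t}\|u_s\|,\quad \underline\epsilon_t=\min_i\epsilon_{i,t},\quad \tau_t=\sum_{s<t}\underline\epsilon_s .$$
Thus $\ell_t$ is the distance travelled by prices, and $\tau_t$ measures time at the slowest learning speed.

**Constants.** The *size* of the market is a number $S\ge2$ that bounds $n$, $(1-a)^{-1}$, $\mu^{-1}$, $\Delta^{\pm1}$, $(R_i'')^{\pm1}$, $|R_i'''|$, and the absolute values of the $g_i$ and their partial derivatives up to order two. The letters $C,c$ denote positive constants that may change from line to line, with $C$ and $1/c$ bounded by universal polynomials in $S$.

The proofs use three parameters $H$, $T_0\in\mathbb N$ and $\bar\epsilon$, fixed in this order so that
$$H\ge C,\qquad T_0\ge CH,\qquad \bar\epsilon\le c/T_0\tag{4}$$
for large enough $C$ and small enough $c$. The constants in our estimates do not depend on these parameters. Hence $1/\bar\epsilon$ can be taken polynomial in $S$. A schedule is *admissible* if it is nonincreasing and $\epsilon_{i,1}\le\bar\epsilon$.

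Our analysis follows the pair $(g_t,h_t)$, which records how far the two SNE conditions are from holding. In suitable coordinates, this pair is multiplied by a nonnegative matrix in each period.

**Proposition 4.1 (Induced Positive Linear System).** *Under admissible schedules the projection in (3) is never active, and $u_t=E_tg_t$ for a diagonal matrix with $c\epsilon_{i,t}\le(E_t)_{ii}\le C\epsilon_{i,t}$. Along every trajectory there are $n\times n$ matrices $\Gamma_t$ and $U$, with all entries of $\Gamma_t$, $U$ and $\Gamma_tU^{-1}$ in $[c,C]$, such that*
$$\xi_t:=(g_t-\Gamma_th_t,\;Uh_t)\in\mathbb R^{2n}\quad\text{satisfies}\quad\xi_{t+1}=M_t\xi_t .$$
*Put $e_{j,t}=(E_t)_{jj}$ for $j\le n$ and $e_{j,t}=1$ for $j>n$. There are constants $m\ge c$ and $L\le C$ such that, for $t\ge T_0$:*

- **(M1)** $0\le (M_t)_{ij}\le \mathbb I\{i=j\}+Le_{j,t}$ *for all $i,j$;*
- **(M2)** $(M_t)_{ij}\ge me_{j,t}$ *for all $i$ and all $j\le n$;*
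- **(M3)** *every column of $M_t$ has an entry of at least $m$ in one of the first $n$ rows.*

The proof is in Appendix B. Let $\sigma\le\infty$ be the first $t\ge T_0$ with $\xi_t\ge0$ or $\xi_t\le0$. Since
$$u_t=E_t\,[\,I\;\;\Gamma_tU^{-1}\,]\,\xi_t,\tag{5}$$
all prices move in one direction from period $\sigma$ onward. They travel at most $n\Delta$ after that period.

## 5. Convergence Results

Fix arbitrary values of $r_1$ and of the opening prices of firms $2,\dots,n$. Our main theorem needs randomness only in the opening price $p_{1,1}$ of firm 1. All proofs for this section are in Appendix C.

**Theorem 5.1 (Length of the Price Path).** *There is $\kappa\ge c$ with the following property. If the schedules are admissible and $p_{1,1}$ has a density bounded by $\phi$, then for every $T\ge1$,*
$$\mathbb E\big[e^{\kappa\ell_T}\big]\le C\phi\sum_{t=1}^Te^{-\kappa\tau_t}.\tag{6}$$
*In particular, $\mathbb E[\ell_T]\le\kappa^{-1}\log(C\phi T)$.*

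The proof compares the speed of prices with their sensitivity $\dot p_t=\partial p_t/\partial p_{1,1}$. We show that
$$\|u_t\|\le Ce^{-\kappa(\ell_t+\tau_t)}\|\dot p_t\|\qquad(T_0\le t<\sigma).\tag{7}$$
A market that keeps fluctuating must therefore become exponentially sensitive to the opening price. But every later price is a bounded nondecreasing function of the opening price, so the average sensitivity is bounded.

### 5.1. Decreasing Step Sizes

Call a schedule *persistent* if $t\epsilon_{i,t}\to\infty$, and *harmonic* if $\epsilon_{i,t}=c_i/(t+t_i)$ with $c_i>0$ and $t_i\ge0$. Persistent schedules may be constant or may drop abruptly. The ratio between two of them may oscillate without bound.

**Theorem 5.2 (Convergence under Uncoordinated Step Sizes).** *Suppose that each firm's schedule is admissible and is either persistent or harmonic. Then, for Lebesgue almost every $p_{1,1}$, we have $\ell_\infty<\infty$ and $(p_t,r_t)$ converges to an SNE.*

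For example, one firm may use a constant step size while a second uses steps proportional to $t^{-1/2}$ and the others use steps proportional to $1/t$.

At an SNE, the matrix $(J+B)(p^*,p^*)$ has positive off-diagonal entries. Its eigenvalue $\lambda^*$ of largest real part is therefore real.

**Theorem 5.3 (Equilibrium Selection and Convergence Rate).** *Suppose that all schedules are admissible and persistent. For almost every $p_{1,1}$, the limit has $\lambda^*\le0$. If moreover $\lambda^*<0$, then for some $\gamma>0$,*
$$\|p_t-p^*\|+\|r_t-p^*\|=O(e^{-\gamma\tau_t}).$$

Here $\gamma$ and the implied constant may depend on the trajectory. The case $\lambda^*=0$ cannot occur when $J+B$ is nonsingular at every SNE.

The next result shows that the conditions on step sizes and opening prices cannot simply be dropped.

**Theorem 5.4 (Price Cycles).** *Consider gradient ascent in Example 2. Each of the following occurs with arbitrarily small step sizes.*

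1. *For $n=3$, there are nonincreasing schedules $\epsilon_{i,t}=\Theta(1/t)$ and a nonempty open set of initial states from which prices do not converge and $\ell_T=\Omega(\log T)$.*
2. *For $n=3$, there are periodic schedules taking two positive values and a nonempty open set of initial states from which prices do not converge and $\ell_T=\Omega(T)$.*
3. *For $n=6$ and a common constant step size, there are initial states from which prices do not converge.*

The schedules in part 1 satisfy $\sum_t\epsilon_{i,t}=\infty$ and $\sum_t\epsilon_{i,t}^2<\infty$, and their ratios are bounded. These familiar conditions do not stabilize a market with several equilibria.

### 5.2. Constant Step Sizes

Define the dynamic regret of firm $i$ along the realized prices and reference prices by
$$\mathrm{Reg}_i(T)=\sum_{t\le T}\Big(\max_{q\in\mathcal P}\pi_i(q,p_{-i,t},r_t)-\pi_i(p_t,r_t)\Big).$$
It dominates the usual regret against a fixed price.

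**Corollary 5.5 (Regret and Time to Stability).** *In the setting of Theorem 5.1,*
$$\mathbb E[\mathrm{Reg}_i(T)]\le C\epsilon_{i,T}^{-1}\log(C\phi T).$$
*If all firms use constant step sizes $\epsilon_i$ with minimum $\underline\epsilon$, then*
$$\mathbb E[\mathrm{Reg}_i(\infty)]\le C\epsilon_i^{-1}\log(C\phi/\underline\epsilon).$$
*In that case, for $\delta\in(0,1)$, with probability at least $1-\delta$ and for all $\eta>0$,*
$$\#\{t:\|g_t\|+\|p_t-r_t\|>\eta\}\le\frac{C}{\eta\,\underline\epsilon}\log\frac{C\phi}{\delta\,\underline\epsilon}.$$

A firm with a constant step size thus has logarithmic dynamic regret whatever admissible schedules its rivals choose. If all step sizes are of order $\bar\epsilon$, the last bound is polynomial in $S$, $1/\eta$ and $\log(C\phi/\delta)$.

### 5.3. Comparison with Multi-agent Online Learning

The usual analysis of OMD in games shows that a sum of Bregman divergences to equilibrium decreases (Mertikopoulos and Zhou 2019). A global argument of this kind requires monotonicity or variational stability, which rules out the separated equilibria of Example 2. Passing to a limiting differential equation does not help either, since there is no single limit when step-size ratios oscillate. Inequality (7) avoids both difficulties because it refers to no equilibrium and to no ratio of step sizes.

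Our results require exact gradients, smooth payoffs, strict complementarity between every pair of firms, and non-binding price limits. They do not cover noisy feedback or kinked loss aversion. In their linear and logit models, the earlier theorems hold from every initial state and allow the projection to be active. We do not recover these two features, and Theorem 5.4 shows that the first is false in our generality.

---

# Appendices

## A. Expanded Literature Review

**Learning in Price Competitions.** The model and the equilibrium concept come from Golrezaei et al. (2020). The closest later work is Guo et al. (2025), which treats many firms under logit demand. Within that model it also handles loss aversion, firm-specific step sizes and inexact gradients. Without reference effects, Light and Wang (2026) allow general demand and noisy feedback, under a condition that own-price effects outweigh cross-price effects and curvature.

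**Learning with Strategic Complements.** Milgrom and Roberts (1990) show that adaptive play is eventually confined between the smallest and largest equilibria. This gives convergence when the equilibrium is unique. Bichler et al. (2024) obtain related conclusions for mean-based algorithms. Benaïm and Faure (2012) allow several equilibria in cooperative stochastic approximation, with a common step size and nondegenerate noise. Their conclusions are asymptotic.

**Unequal Learning Speeds.** The dependence of price stability on adjustment speeds goes back at least to Arrow and McManus (1958). Classical two-time-scale theory (Borkar 1997) assumes that the fast variables have a unique globally stable equilibrium. Hsieh et al. (2021) allow player-specific learning rates for optimistic methods in variationally stable games.

**Monotone Dynamical Systems.** Hirsch (1985) proved that almost every bounded orbit of an irreducible cooperative flow approaches the set of equilibria. Generic convergence extends to maps close to such flows (Hess and Poláčik 1993) and to singular perturbations with a globally stable fast subsystem (Wang and Sontag 2008). Under periodic forcing, stable subharmonic oscillations can occur (Takáč 1992).

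Our strategy follows the smooth version of this theory (Poláčik 1989; Poláčik and Tereščák 1992; see Sontag 2026 for an exposition). There, a solution of the linearized equation either becomes one-signed or is exponentially dominated by a positive solution. Lemma D.1(ii) is such a separation estimate, proved by Doeblin's classical argument. The new ingredients are separation measured in distance travelled (Lemma D.1(i)), the coordinates of Proposition 4.1, and the comparison in Lemma D.3. Together they absorb the discretization error of fast firms, however slow the other firms are.

## B. Appendix for Section 4

### Proof of Proposition 4.1

**Basic estimates.** Assumption 3 gives $g_{i,t}\le C(R_i'(\bar p)-R_i'(p_{i,t}))$, and symmetrically at $\underline p$. Hence the projection is inactive for small $\bar\epsilon$. Define the diagonal matrices
$$D_t=\mathrm{diag}(\epsilon_{i,t}),\quad Q_t=\mathrm{diag}\big(R_i''(p_{i,t})\big)^{-1},\quad \bar Q_t=\mathrm{diag}\Big(\int_0^1R_i''(p_{i,t}+zu_{i,t})\,dz\Big)^{-1}.$$
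Then $u_t=E_tg_t$ with $E_t=\bar Q_tD_t$. In particular $\|u_t\|\le C\bar\epsilon\le1$. By (4), $\ell_{T_0}\le1$, $\tau_{T_0}\le1$ and $e_{j,t}\le1$.

Equation (1) gives $r_{t+1}-r_t=(1-a)h_t$ and $h_{t+1}=ah_t+u_t$. Put
$$b=\frac{1+a}2,\qquad\omega_t=b^t+\sum_{s\le t}b^{t-s}\|u_s\|.$$
Then $\|u_t\|+\|h_t\|\le C\omega_t$, and
$$\omega_t\le b^t+C\bar\epsilon,\qquad\sum_{s<t}\omega_s\le C(1+\ell_t).\tag{8}$$

Let $J_t,B_t$ be the values of $J,B$ at $(p_t,r_t)$. Let $\bar J_t,\bar B_t$ be their averages over the segment from $(p_t,r_t)$ to $(p_{t+1},r_{t+1})$. The averages satisfy the inequalities of Assumption 2, and
$$\|\bar J_t-J_t\|+\|\bar B_t-B_t\|+\|\bar Q_t-Q_t\|\le C\omega_t,\qquad\|\bar J_{t+1}-\bar J_t\|\le C(\omega_t+\omega_{t+1}).\tag{9}$$
By the fundamental theorem of calculus, $(g_{t+1},h_{t+1})=A_t(g_t,h_t)$, where
$$A_t(y,k)=\big(y+\bar J_tE_ty+(1-a)\bar B_tk,\;\;ak+E_ty\big).\tag{10}$$

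**Change of coordinates.** Set
$$\Gamma_t=\bar J_t-\mu\mathbf 1\mathbf 1^\top+(2\mu+2S)I,\qquad U=I+\nu\mathbf 1\mathbf 1^\top .$$
All entries of $\Gamma_t$ and $\Gamma_t+\bar B_t$ lie in $[\mu,C]$. Since $U^{-1}=I-\frac{\nu}{1+n\nu}\mathbf 1\mathbf 1^\top$, we can fix $\nu\in[c,1]$ so that all entries of $\Gamma_tU^{-1}$ and $(\Gamma_t+\bar B_t)U^{-1}$ are at least $\mu/2$.

Let $\Psi_t(y,k)=(y-\Gamma_tk,Uk)$ and $M_t=\Psi_{t+1}A_t\Psi_t^{-1}$. Then $\xi_{t+1}=M_t\xi_t$. With $K_t=\bar J_t-\Gamma_{t+1}$, multiplication gives
$$M_t=\begin{pmatrix}I+K_tE_t&\big[(1-a)(\Gamma_t+\bar B_t)+a(\Gamma_t-\Gamma_{t+1})+K_tE_t\Gamma_t\big]U^{-1}\\[2pt] UE_t&aI+UE_t\Gamma_tU^{-1}\end{pmatrix}.$$
For $t\ge T_0$, (4), (8) and (9) make $E_t$ and $\Gamma_t-\Gamma_{t+1}=\bar J_t-\bar J_{t+1}$ as small as we need. Consequently:

- the off-diagonal entries of $K_t$ are at least $\mu/2$;
- the diagonal entries of $I+K_tE_t$ are at least $1/2$;
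- the entries of the upper right block are at least $(1-a)\mu/4$.

The entries of $U$ are at least $\nu$, and the lower right block is nonnegative. Finally, $K_t$, $U$ and both right blocks are bounded by $C$. These facts give (M1)–(M3). ∎

## C. Appendix for Section 5

### C.1. Additional Definitions

Fix a constant $G\in[1,C]$ with $\|\xi_t\|_\infty\le G$ along all trajectories. Define the positive solution
$$w_{T_0}=G\mathbf 1,\qquad w_{t+1}=M_tw_t .$$
By (M1) and (M2), $|\xi_t|\le w_t$ and every entry of $w_t$ is positive for $t\ge T_0$.

A dot denotes differentiation with respect to $p_{1,1}$. The derivatives exist because the projection is inactive. Put
$$v_t=Q_t^{-1}\dot p_t,\qquad y_t=D_t^{-1}v_t,\qquad k_t=\sum_{s<t}a^{t-1-s}\bar Q_sv_s,\qquad\zeta_t=\Psi_t(y_t,k_t).$$
Differentiating (3) and (1) gives
$$v_{t+1}=v_t+D_t(J_t\dot p_t+B_t\dot r_t),\qquad\dot r_{t+1}=a\dot r_t+(1-a)\dot p_t,\tag{11}$$
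with $v_1\ge0$, $c\le\|v_1\|\le C$ and $\dot r_1=0$.

The proofs below use the three lemmas of Appendix D. Lemma D.1 compares $\xi_t$ with $w_t$, Lemma D.2 controls $v_t$, and Lemma D.3 compares $w_t$ with $\zeta_t$.

### C.2. Proof of Theorem 5.1

Let $T_0\le t<\sigma$. Take the geometric mean of the two bounds in Lemma D.1, and then apply Lemma D.3(iii):
$$|\xi_t|\le Ce^{-\kappa_0(\ell_t+\tau_t)/2}w_t\le Ce^{-\kappa(\ell_t+\tau_t)}\zeta_t,\qquad\kappa:=\min\Big\{\frac{\kappa_0}4,\frac1{n\Delta}\Big\}.$$
The nonnegative matrix in (5) maps $\xi_t$ to $u_t$. It maps $\zeta_t$ to $E_ty_t=\bar Q_tv_t\le C\dot p_t$. This proves (7).

Since $\kappa\|u_t\|\le1$, it follows that
$$e^{\kappa\ell_{t+1}}-e^{\kappa\ell_t}\le2\kappa\|u_t\|e^{\kappa\ell_t}\le Ce^{-\kappa\tau_t}\|\dot p_t\|\qquad(T_0\le t<\sigma).$$
Prices travel at most $1$ before $T_0$ and at most $n\Delta$ after $\sigma$. Therefore, on every trajectory,
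$$e^{\kappa\ell_T}\le C+C\sum_{t<T}e^{-\kappa\tau_t}\|\dot p_t\|.$$
By Lemma D.2, $\dot p_t\ge0$. Each $p_{i,t}$ takes values in $\mathcal P$, so
$$\mathbb E\|\dot p_t\|\le\phi\sum_i\int_{\mathcal P}\frac{\partial p_{i,t}}{\partial p_{1,1}}\,dp_{1,1}\le\phi n\Delta.\tag{12}$$
Taking expectations, and using $\phi\ge1/\Delta$ and $\tau_1=0$, proves (6). Jensen's inequality gives the bound on $\mathbb E[\ell_T]$. ∎

### C.3. Proof of Theorem 5.2

Draw $p_{1,1}$ uniformly. It suffices to prove that $\ell_\infty<\infty$ almost surely. Indeed, $p_t$ then has a limit $p^*$, and $r_t\to p^*$ by (1). Moreover, $\sum_t\epsilon_{i,t}|g_{i,t}|\le C\ell_\infty$ and $\sum_t\epsilon_{i,t}=\infty$, so $g(p^*,p^*)=0$.

**First case: all schedules are persistent.** Here $\tau_t/\log t\to\infty$, so the right side of (6) is bounded in $T$. Monotone convergence gives $\ell_\infty<\infty$ almost surely.

**Second case: the set $\mathcal H$ of harmonic firms is nonempty.** We improve (7) by a factor close to $1/t$. Primed constants may depend on the schedules, but not on $p_{1,1}$ or on the parameter $\eta\in(0,1/2)$ chosen below.

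Let $\tilde\zeta_t$ be $\zeta_t$ with its entries in $\mathcal H$ multiplied by $1-\eta$. For $t\ge T_0$ put
$$\rho_t=\sum_{i\in\mathcal H}\frac{\|v_t\|}{v_{i,t}}\ge1.$$
We claim that for all $t$ beyond a deterministic time $T_\eta\ge T_0$,
$$M_t\tilde\zeta_t\le\exp\Big(\frac{C_0\omega_t}H-\frac1t+\frac{C'\eta\rho_t}t\Big)\tilde\zeta_{t+1},\tag{13}$$
where $C_0$ is the constant of Lemma D.3(ii).

For a row $i\in\mathcal H$, write
$$(M_t\tilde\zeta_t)_i=(1-\eta)(M_t\zeta_t)_i+\eta\sum_{j\notin\mathcal H}(M_t)_{ij}\zeta_{j,t}.$$
Bound the first term by Lemma D.3(ii), noting that $\epsilon_{i,t+1}/\epsilon_{i,t}\le1-(1-\eta)/t$ for large $t$. By (M1) and Lemma D.3(i), the second term is at most $C\eta\|v_t\|$. Lemmas D.2(ii) and D.3(i) give $\tilde\zeta_{i,t+1}\ge c'tv_{i,t}$. So the second term is at most $C'\eta(\rho_t/t)\tilde\zeta_{i,t+1}$, as required.

For a row $i\notin\mathcal H$, including the rows $i>n$, (M2) and Lemma D.3 give
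$$(M_t\tilde\zeta_t)_i\le(1+C_0\omega_t/H)\,\zeta_{i,t+1}-c\eta\|v_t\|/\rho_t .$$
By persistence and Lemma D.3(i), $\zeta_{i,t+1}\le o(t)\|v_t\|$ uniformly in $p_{1,1}$. For large $t$, the subtracted term is therefore at least
$$\frac{\zeta_{i,t+1}}{\eta\rho_t\,t}\ge\frac{1-\eta\rho_t}{t}\,\zeta_{i,t+1}.$$
This proves (13).

Next we bound the sum of $\rho_t/t$. By Lemma D.2(iii), $\epsilon_{i,t}\|v_t\|/v_{i,t}\le1$ for $t\ge T_0$. Hence Lemma D.2(ii) gives
$$\log\frac{v_{i,t+1}}{v_{i,t}}\ge c\,\epsilon_{i,t}\frac{\|v_t\|}{v_{i,t}}-C\epsilon_{i,t}.$$
Summing over time and over $i\in\mathcal H$, and using $v_{i,T_0}\ge c'$, we obtain
$$\sum_{s=T_0}^{t-1}\frac{\rho_s}s\le C'\log\big(t(1+\|v_t\|)\big).$$

Now iterate Lemma D.3(ii) up to $T_\eta$ and (13) afterwards. For a constant $C''$ independent of $\eta$, and $\beta=C''\eta$, this yields
$$w_t\le C_\eta\,e^{\kappa_0\ell_t/4}\,t^{-1+\beta}(1+\|v_t\|)^{\beta}\,\zeta_t\qquad(t\ge T_\eta).$$
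Since $\underline\epsilon_t\ge c'/t$, there is $\gamma>0$, independent of $\eta$, with $e^{-\kappa\tau_t}\le t^{-\gamma}$. Repeating the derivation of (7) with the improved bound on $w_t$ gives
$$\|u_t\|\le C_\eta\,t^{-1-\gamma+\beta}(1+\|v_t\|)^{1+\beta}\qquad(T_\eta\le t<\sigma).$$
Choose $\eta$ so that $2\beta<\gamma$. As $\|u_t\|\le1$, for these $t$ we have
$$\|u_t\|\le\|u_t\|^{1/(1+\beta)}\le C_\eta\,t^{-\frac{1+\gamma-\beta}{1+\beta}}(1+\|v_t\|).$$
By (12), the right side has summable expectation. Prices travel a bounded distance before $T_\eta$ and after $\sigma$. Hence $\mathbb E[\ell_\infty]<\infty$. ∎

### C.4. Proof of Theorem 5.3

By Theorem 5.2, (12) and Fatou's lemma, almost every trajectory has $\ell_\infty<\infty$ and $\liminf_t\|v_t\|<\infty$. Fix such a trajectory and suppose that $\lambda^*\ne0$. Primed constants may now depend on the trajectory.

Let $J^*,B^*$ be the values of $J,B$ at the limit. By the Perron–Frobenius theorem, $J^*+B^*$ has a strictly positive left eigenvector $\psi$ for $\lambda^*$. The pair $(\hat y_t,\hat k_t)=\Psi_t^{-1}w_t$ is nonnegative and evolves by (10). For small $\eta>0$, define
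$$\Phi_t=\psi^\top(\hat y_t+B^*\hat k_t)-\eta\,\mathrm{sgn}(\lambda^*)\|\hat k_t\|.$$
We have $\hat y_t+B^*\hat k_t=(\hat y_t-\Gamma_t\hat k_t)+(\Gamma_t+B^*)\hat k_t$, and the entries of $\Gamma_t+B^*$ eventually exceed $\mu/2$. Thus $c'\|w_t\|\le\Phi_t\le C'\|w_t\|$ for large $t$. From (10),
$$\mathrm{sgn}(\lambda^*)(\Phi_{t+1}-\Phi_t)=|\lambda^*|\,\psi^\top E_t\hat y_t-\eta\|E_t\hat y_t\|+\eta(1-a)\|\hat k_t\|+o\big(\|E_t\hat y_t\|+\|\hat k_t\|\big).$$
For small fixed $\eta$ and large $t$, the right side is at least $c'\underline\epsilon_t\Phi_t$.

If $\lambda^*>0$, then $\|w_t\|\ge c'e^{c'\tau_t}$, which grows faster than every power of $t$. But Lemma D.3 gives $\|w_t\|\le C'\|v_t\|/\underline\epsilon_t\le C't\|v_t\|$. This contradicts $\liminf_t\|v_t\|<\infty$.

If $\lambda^*<0$, then $\|g_t\|+\|h_t\|\le C\|w_t\|\le C'e^{-c'\tau_t}$. The same order of bound holds for $\|g(p_t,p_t)\|$. The Jacobian $J^*+B^*$ of $p\mapsto g(p,p)$ at $p^*$ is invertible, so the bound passes to $\|p_t-p^*\|$ and then to $\|r_t-p^*\|$. ∎

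### C.5. Proof of Theorem 5.4

**Parts 1 and 2.** Fix $\epsilon\in(0,1]$ and divide time into phases $k=0,1,\dots$. In phase $k$, call firm $i_k\equiv-k\pmod3$ *active*. Its predecessor in (2) is $i_k-1\equiv i_{k-2}$.

For part 1, let $\eta_k=400^{-k}\epsilon$. During phase $k$, each firm uses the step size $\eta_{k'}$, where $k'\ge k$ is the first phase in which it is active. These schedules are nonincreasing. For part 2, let $\eta_k=\epsilon$. The active firm uses $\epsilon$ and the others use $\epsilon/400$. In both cases, phase $k$ lasts $\lceil4/\eta_k\rceil\le5/\eta_k$ periods. Since $|g_i|\le2$, an inactive firm moves by at most $0.025$ in a phase.

Start from any state with $|x_2-\frac12|<0.06$ and $|x_1+\frac12|<0.06$. We claim that at the end of phase $k$,
$$\big|x_{i_k}-(-1)^k/2\big|<0.06 .$$
The initial conditions serve as the cases $k=-2,-1$. By induction, $x_{i_{k-2}}$ stays within $0.11$ of $(-1)^k/2$ throughout phase $k$. So $f(x_{i_k-1})=(-1)^k/2$ in that phase. The last term of (2) is at most $0.03$ in absolute value. Hence the active firm ends within $1.5e^{-4}+0.03<0.06$ of $(-1)^k/2$, which proves the claim.

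Each firm is active once in three phases, with alternating targets. Its price therefore changes by at least $0.88$ every three phases. In part 1, phase $k$ occupies times of order $400^k$, so $\epsilon_{i,t}=\Theta(1/t)$ and $\ell_T=\Omega(\log T)$. In part 2, the phases have equal length, so $\ell_T=\Omega(T)$.

**Part 3.** The conditions $x_{i+3}=-x_i$ and $\bar r=3$ are preserved because $f$ is odd. On this three-dimensional space of prices, the update is
$$x_i\mapsto x_i+\epsilon\big(-1.01x_i+f(x_{i-1})\big),$$
which is a diffeomorphism for small $\epsilon$. At a fixed point all coordinates have the same sign, so $0$ is the only fixed point in this space.

Near $0$ the map is linear, with eigenvalues $1+\epsilon(3z-1.01)$ where $z^3=-1$. Two of them have modulus greater than one. An orbit converging to $0$ must therefore land on the remaining eigenline. The preimages of this line form a null set in the three-dimensional space, and no other orbit in it converges. ∎

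### C.6. Proof of Corollary 5.5

By concavity and Proposition 4.1,
$$\mathrm{Reg}_i(T)\le\Delta\sum_{t\le T}|g_{i,t}|\le C\ell_{T+1}/\epsilon_{i,T}.$$
Theorem 5.1 gives the first bound. For constant step sizes, the series in (6) is at most $2/(\kappa\underline\epsilon)$, so $\mathbb E[e^{\kappa\ell_\infty}]\le C\phi/\underline\epsilon$. Jensen's inequality gives the second bound. By Markov's inequality, $\ell_\infty\le\kappa^{-1}\log(C\phi/(\delta\underline\epsilon))$ with probability at least $1-\delta$. The third bound follows from $\sum_t(\|g_t\|+\|h_t\|)\le C(1+\ell_\infty)/\underline\epsilon$. ∎

## D. Supplementary Lemmas of Section 5

These lemmas hold on every trajectory generated by admissible schedules. They use only Appendix B and the definitions in Appendix C.1.

**Lemma D.1 (Separation).** *There is $\kappa_0\in[c,1]$, independent of $H$, $T_0$ and $\bar\epsilon$, such that:*

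*(i) $|\xi_t|\le Ce^{-\kappa_0\ell_t}w_t$ for all $t\ge T_0$;*

*(ii) $|\xi_t|\le Ce^{-\kappa_0\tau_t}w_t$ for $T_0\le t<\sigma$.*

*Proof of (i).* **Step 1: a long path moves far in both directions.** Fix $T_0\le s<t$ and let $V=\ell_t-\ell_s$. Sums over $q$ run from $s$ to $t-1$. The recursion $h_{q+1}=ah_q+u_q$ gives $\sum_q\|h_q\|\le C(1+V)$. For $j\le n$ we have $e_{j,q}\xi_{j,q}=u_{j,q}-e_{j,q}(\Gamma_qh_q)_j$, so
$$\sum_q\sum_{j\le n}|e_{j,q}\xi_{j,q}-u_{j,q}|\le C\bar\epsilon(1+V)\le\frac{1+V}4 .$$
Prices stay in $\mathcal P$, so their total upward and total downward movements are each at least $(V-n\Delta)/2$. Hence, for a constant $C_1\ge1$ and both signs,
$$\sum_q\sum_{j\le n}e_{j,q}\xi_{j,q}^\pm\ge\frac V4-C_1,\qquad\sum_q\sum_{j\le2n}e_{j,q}|\xi_{j,q}|\le C_1(1+V).\tag{14}$$

**Step 2: a fixed path length improves the comparison by a fixed factor.** Let $\vartheta=\min\{1,m/(8LC_1)\}$. Suppose that $\lambda\xi_s\le w_s$ for some $\lambda>0$. This inequality persists because $M_q\ge0$. The vectors
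$$x_q=w_q/\lambda-(1+\vartheta)\xi_q$$
satisfy $x_{q+1}=M_qx_q$. From $w_q/\lambda\ge\xi_q^+$ we get $x_q^-\le\vartheta\xi_q^+$ and $x_q^+\ge\xi_q^-$. Put $N_q=\|x_q^-\|_\infty$, so that $N_s\le G$. By (M1) and (M2), for every row $i$,
$$x_{i,q+1}=(M_qx_q^+)_i-(M_qx_q^-)_i\ge m\sum_{j\le n}e_{j,q}\xi_{j,q}^--N_q-L\vartheta\sum_{j\le2n}e_{j,q}|\xi_{j,q}|.$$
Suppose that $N_t>0$. Then $N_q>0$ for all $q\in[s,t]$, since $x_q\ge0$ would persist. Apply the last inequality to the most negative entry of $x_{q+1}$, sum over $q$, and use (14):
$$0<N_t\le G-m\Big(\frac V4-C_1\Big)+\frac m8(1+V).$$
This forces $V<V_0:=8G/m+8C_1+1$. Thus $V\ge V_0$ implies $(1+\vartheta)\lambda\xi_t\le w_t$.

**Step 3: iteration.** Step 2 also applies to $-\xi$. Start with $\lambda=1$ at $T_0$. Since $\|u_q\|\le1$, we can cut the path into consecutive pieces of length between $V_0$ and $V_0+1$, leaving a remainder shorter than $V_0$. This gives
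$$|\xi_t|\le(1+\vartheta)^{-\lfloor(\ell_t-\ell_{T_0})/(V_0+1)\rfloor}\,w_t .$$
As $\ell_{T_0}\le1$, part (i) follows.

*Proof of (ii).* By (M1), $\|w_{t+1}\|_\infty\le(1+2nL)\|w_t\|_\infty$. By (M3), $\max_{j\le n}w_{j,t+1}\ge m\|w_t\|_\infty$. So for every $t\ge T_0$, some $j\le n$ has $w_{j,t}\ge c\|w_t\|_\infty$.

The ratios $z_{i,t}=\xi_{i,t}/w_{i,t}$ satisfy $z_{t+1}=P_tz_t$, where
$$(P_t)_{ij}=(M_t)_{ij}\,w_{j,t}/w_{i,t+1}$$
is a stochastic matrix. By (M2), all entries of $P_t$ in the column just chosen are at least $c\underline\epsilon_t$. Hence $\max_iz_{i,t}-\min_iz_{i,t}$ shrinks by a factor of at most $1-c\underline\epsilon_t$ in period $t$. It is at most $2$ at time $T_0$.

For $t<\sigma$, the vector $z_t$ has entries of both signs, so this difference bounds $\|z_t\|_\infty$. Since $\tau_{T_0}\le1$, part (ii) follows. ∎

**Lemma D.2 (Sensitivity to the Opening Price).** *For all $t\ge1$ and $i\le n$:*

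*(i) $\|\dot r_t\|\le C\|v_t\|$ and $\|v_{t+1}-v_t\|\le C\bar\epsilon\|v_t\|$, and $a^{t-1-s}\|v_s\|\le4b^{t-s}\|v_t\|$ for $s<t$;*

*(ii) $v_t\ge0$ and $v_{i,t+1}\ge(1-C\epsilon_{i,t})v_{i,t}+c\,\epsilon_{i,t}\|v_t\|$;*

*(iii) $y_{i,t}\ge H\|v_t\|$ if $t\ge T_0$. Also, $\|v_{T_0}\|\ge c$.*

*Proof.* (i) We prove $\|\dot r_t\|\le2S\|v_t\|$ by induction. It holds at $t=1$. If it holds at $t$, then (11) gives $\|v_{t+1}-v_t\|\le C\bar\epsilon\|v_t\|$. For small $\bar\epsilon$ this implies $\|v_{t+1}\|\ge b\|v_t\|$, and so
$$\|\dot r_{t+1}\|\le(1+a)S\|v_t\|\le2S\|v_{t+1}\|.$$
The last assertion follows from $\|v_s\|\le b^{s-t}\|v_t\|$, $a\le b^2$ and $b\ge1/2$.

(ii) By (i), $\|\dot p_{t+1}-\dot p_t\|\le C\bar\epsilon\|v_t\|$. The vector $\chi_t=\dot r_t-(1-a^{t-1})\dot p_t$ satisfies
$$\chi_1=0,\qquad\chi_{t+1}=a\chi_t-(1-a^t)(\dot p_{t+1}-\dot p_t).$$
Using (i) again, $\|\chi_t\|\le C\bar\epsilon\|v_t\|$. Now
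$$J_t\dot p_t+B_t\dot r_t=\big(J_t+(1-a^{t-1})B_t\big)Q_tv_t+B_t\chi_t .$$
The matrix in parentheses is a convex combination of $J_t$ and $J_t+B_t$, so its off-diagonal entries are at least $2\mu$. If $v_t\ge0$ and $\bar\epsilon$ is small, entry $i$ of the right side is at least $c\|v_t\|-Cv_{i,t}$. Substituting in (11) proves (ii) by induction.

(iii) Let $z_t=y_{i,t}/\|v_t\|\ge0$. By (i), (ii) and $\epsilon_{i,t+1}\le\epsilon_{i,t}$,
$$z_{t+1}\ge(1-C\bar\epsilon)z_t+c .$$
The right side is increasing in $z_t$. By (4), it is at least $z_t+c/2$ when $z_t\le H$. Therefore $z_t\ge\min\{H,c(t-1)/2\}$, and this minimum equals $H$ for $t\ge T_0$. Finally, (i) and (4) give $\|v_{T_0}\|\ge\|v_1\|/2$. ∎

**Lemma D.3 (Comparison).** *There is a constant $C_0\le C$ such that, for $t\ge T_0$:*

*(i) $y_{i,t}/2\le\zeta_{i,t}\le y_{i,t}$ for $i\le n$, and $c\|v_t\|\le\zeta_{i,t}\le C\|v_t\|$ for $i>n$;*

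*(ii) $(M_t\zeta_t)_i=\zeta_{i,t+1}$ for $i>n$, and for $i\le n$,*
$$(M_t\zeta_t)_i\le\Big(\frac{\epsilon_{i,t+1}}{\epsilon_{i,t}}+\frac{C_0\omega_t}H\Big)\zeta_{i,t+1};$$

*(iii) $w_t\le Ce^{\kappa_0\ell_t/4}\zeta_t$.*

*Proof.* (i) By Lemma D.2, $k_t\ge0$ and $c\|v_t\|\le\|k_t\|\le C\|v_t\|$. This proves the claim for $i>n$, since the entries of $U$ lie in $[c,C]$. For $i\le n$, Lemma D.2(iii) gives $0\le(\Gamma_tk_t)_i\le Cy_{i,t}/H\le y_{i,t}/2$.

(ii) We have $\dot r_t=(1-a)\sum_{s<t}a^{t-1-s}Q_sv_s$ and $\|\bar Q_s-Q_s\|\le C\|u_s\|$. Lemma D.2(i) therefore gives
$$\|(1-a)k_t-\dot r_t\|\le C\omega_t\|v_t\|.$$
By (10), $A_t(y_t,k_t)=(y^\circ,k_{t+1})$, where
$$y^\circ=y_t+\bar J_t\bar Q_tv_t+(1-a)\bar B_tk_t .$$
By (11),
$$D_t^{-1}D_{t+1}y_{t+1}=y_t+J_tQ_tv_t+B_t\dot r_t .$$
Using (9), these two vectors differ by at most $C\omega_t\|v_t\|$ in norm.

Now $M_t\zeta_t=\zeta_{t+1}+(y^\circ-y_{t+1},0)$, which settles the rows $i>n$. For $i\le n$,
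$$(M_t\zeta_t)_i\le\zeta_{i,t+1}-\Big(1-\frac{\epsilon_{i,t+1}}{\epsilon_{i,t}}\Big)y_{i,t+1}+C\omega_t\|v_t\|.$$
The factor in parentheses is nonnegative because the schedule is nonincreasing. The claim follows from $y_{i,t+1}\ge\zeta_{i,t+1}$ and $\|v_t\|\le2\|v_{t+1}\|\le4\zeta_{i,t+1}/H$.

(iii) By (i) and Lemma D.2(iii), $w_{T_0}\le C\zeta_{T_0}$. Since $M_t\ge0$, induction using (ii) gives
$$w_t\le C\exp\Big(\frac{C_0}H\sum_{s<t}\omega_s\Big)\zeta_t .$$
Neither $C_0$ nor $\kappa_0$ depends on $H$. By (8), we may therefore choose $H$ in (4) so that the exponent is at most $\kappa_0(1+\ell_t)/4$. ∎
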